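\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\En}{\mathfrak{E}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\Dmax}{\mathfrak{D}_{\max}}
\newcommand{\Core}{\mathfrak{C}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{{\bf A sharp existence criterion for infinite particle systems of long range jumps}\footnote{2020 \textit{Mathematics Subject Classification}. Primary 60K35; Secondary 60J46, 60J76.}
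\footnote{\textit{Key words and phrases}. Interacting L\'evy processes, Dirichlet form, quasi-regularity, random point field.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when an infinite system of interacting jump particles with a given equilibrium measure $\mu$ can be constructed by a Dirichlet form. Suppose that moving one particle preserves the null sets of $\mu$. For $\alpha$-stable jumps the system exists if and only if $\sum_{x\in\xi}(1+|x|)^{-d-\alpha}<\infty$ almost surely. No moment is assumed. For a general radially nonincreasing L\'evy kernel the corresponding condition is always necessary, and we characterize the kernels for which it is sufficient. We also prove quasi-regularity for arbitrary rates under a growth condition with optimal exponent. This confirms an expectation of Esaki, and shows that rates of Metropolis type need no assumption on $\mu$ at all.
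\end{abstract}

\section{Introduction}

Since the work of Spitzer \cite{Spi} and Liggett \cite{Lig}, interacting particles on a lattice have been constructed as Feller processes on a compact space. For particles in $\R^d$ the configuration space
$$
\M=\Big\{\xi=\sum_i\delta_{x_i}\ ;\ \xi(K)<\infty\text{ for every compact }K\Big\}
$$
is Polish in the vague topology, but it is not locally compact. A construction has to keep infinitely many particles from entering a bounded set. With long range jumps this is a real obstruction, because arbitrarily distant particles can enter in one step. In this paper we determine when it occurs.

Let $\mu$ be a probability measure on $\M$, let $\nu(\xi,x;y)\ge0$, and put $\xi^{xy}=\xi-\delta_x+\delta_y$. We study the form
\begin{equation}\label{form}
\En(f,f)=\frac12\int_\M\mu(d\xi)\int\xi(dx)\int\{f(\xi^{xy})-f(\xi)\}^2\,\nu(\xi,x;y)\,dy .
\end{equation}
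If $\mu$ has a $1$-correlation function $\rho^1>0$ and equivalent reduced Palm measures $\mu_x$, this form describes particles jumping from $x$ to $y$ at the rate
\begin{equation}\label{rate}
c(\xi,x;y)=\frac12\Big\{\nu(\xi,x;y)+\nu(\xi^{xy},y;x)\frac{\rho^1(y)}{\rho^1(x)}\frac{d\mu_y}{d\mu_x}(\xi-\delta_x)\Big\}.
\end{equation}
A Markov process is obtained once \eqref{form} is shown to be a quasi-regular Dirichlet form on a suitable domain \cite{MR}.

For diffusions this was done by Osada \cite{O96} and Ma--R\"ockner \cite{MR00}, among others. For jumps it was done by Kondratiev--Lytvynov--R\"ockner \cite{KLR} for Gibbs measures, assuming that the mean rate of all jumps into or out of a compact set is finite. Lytvynov--Ohlerich \cite{LO} treated determinantal fields whose kernel does not have $1$ in its spectrum. Esaki \cite{E} allowed infinitely many small jumps and logarithmic interactions. His main theorem \cite[Theorem 2.1]{E} gives quasi-regularity when the form is closable, $\nu=O(|x-y|^{-d-\alpha})$ at large distances, $\nu=O(|x-y|^{-d-\beta})$ with $\beta<2$ at small distances, and
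\begin{equation}\label{old}
\rho^1(x)=O(|x|^\kappa),\qquad 0\le\kappa<\alpha .
\end{equation}
It also assumes integrability of the local densities and decay of the relative variance of the number of particles. Esaki--Tanemura \cite[Lemma 2.1]{ET} dropped these two assumptions for symmetric $\nu$ independent of $\xi$, and kept \eqref{old}. Esaki suggested that $\alpha>\kappa$ is optimal, by comparison with independent particles. He also expected that an integral condition on the incoming jumps could replace it \cite[Remark 2.3(ii)]{E}.

Our first result, Theorem \ref{T1}, gives quasi-regularity for arbitrary $\mu$ and $\nu$ under closability and one growth condition, whose exponent is optimal. It contains the theorems of \cite{E,ET} just quoted and confirms Esaki's expectation for L\'evy kernels. It also applies to \emph{every} $\mu$ when $\nu$ satisfies detailed balance and is bounded by a L\'evy kernel.

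Our second result, Theorem \ref{T2}, is an exact criterion. Let $\nu=|x-y|^{-d-\alpha}$, and suppose that moving one particle preserves the null sets of $\mu$. Then \eqref{form} is a quasi-regular Dirichlet form on some domain if and only if
\begin{equation}\label{stable}
\int(1+|x|)^{-d-\alpha}\,\xi(dx)<\infty\qquad\text{for $\mu$-a.e. }\xi .
\end{equation}
If \eqref{stable} fails, the functions of finite energy are not even dense in $L^2(\mu)$. If it holds without a moment bound, local functions may not suffice, and we construct a larger domain. One might hope for the same criterion for every L\'evy kernel. Among radially nonincreasing kernels, we prove that it is valid for all such $\mu$ exactly when a convolution inequality holds. This inequality includes polynomial and exponential tails, and excludes Gaussian tails and finite range.

Section 2 contains the statements and Section 3 the applications. Section 4 deals with closability. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

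\section{Setup and main results}

Let $S\subset\R^d$ be the closure of an open set, with $0\in S$. Let $\M$ be the configuration space over $S$, and put $U_r=\{x\in S;|x|\le r\}$ and $\la\phi,\xi\ra=\int\phi\,d\xi$. A closed subset of $\M$ is compact if and only if each $\xi(U_r)$ is bounded on it. We write $\E$ for expectation under $\mu$, and $C$ for positive constants that may change from line to line.

A function $f$ on $\M$ is \emph{local smooth} if it depends only on $\xi|_{U_r}$ for some $r$, and $f(\delta_{x_1}+\dots+\delta_{x_n})$ is smooth on $S^n$ for every $n$. Such functions are continuous. They form the space $\Dom_\circ$.

Let $\nu\ge0$ be a Borel function on $\M\times S\times S$. We put
\begin{gather*}
\sfM(d\xi\,dx\,dy)=\mu(d\xi)\xi(dx)dy,\qquad \sfJ=\nu\,\sfM,\qquad \iota(\xi,x,y)=(\xi^{xy},y,x),\\
\nabla f(\xi,x,y)=f(\xi^{xy})-f(\xi),\qquad
\D[f](\xi)=\frac12\int_S\xi(dx)\int_S(\nabla f)^2\,\nu(\xi,x;y)\,dy .
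\end{gather*}
Thus $\En(f):=\En(f,f)=\E\,\D[f]$. We set $\|f\|_1^2=\En(f)+\E f^2$ and
$$
\Dom_\infty=\{f\in\Dom_\circ;\|f\|_1<\infty\},\qquad \Dmax=\{f\text{ Borel};\|f\|_1<\infty\}.
$$
A \emph{L\'evy density} is a function $p\ge0$ on $(0,\infty)$ with $\int_{\R^d}(1\wedge|z|^2)p(|z|)dz<\infty$. The jumps that concern $U_r$ are measured by
$$
\Lambda_r(\xi)=\int_S\xi(dx)\int_S(1\wedge|x-y|^2)\,\one(x\in U_r\text{ or }y\in U_r)\,\nu(\xi,x;y)\,dy .
$$
We introduce two conditions. The first is that of \cite{E}.
\begin{enumerate}
\item[(A.1)] $(\En,\Dom_\infty)$ is closable on $L^2(\mu)$. Its closure is denoted by $(\En,\Dom)$.
\item[(F)] For each $r\in\N$ there is $\phi_r\in C_0^\infty(\R^d)$ with $\phi_r\ge\one_{U_r}$ such that
$$
\liminf_{n\to\infty}\frac{V_r(n)}{n^2}<\infty,\qquad
V_r(n):=\int_{\{\la\phi_r,\xi\ra\le n\}}\big(\Lambda_r+\D[\la\phi_r,\cdot\ra]\big)\,d\mu .
$$
\end{enumerate}

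\begin{theorem}\label{T1}
Under {\rm(A.1)} and {\rm(F)}, $(\En,\Dom)$ is a quasi-regular Dirichlet form on $L^2(\mu)$. For no $\e>0$ can $n^2$ be replaced by $n^{2+\e}$ in {\rm(F)}, even if $\mu$ is a Poisson field and $\Dom$ is dense.
\end{theorem}

\begin{cor}\label{C1}
$(\En,\Dom)$ is a quasi-regular Dirichlet form in each of the following cases.
\begin{enumerate}
\item[{\rm(a)}] {\rm(A.1)} holds and $\E\Lambda_r<\infty$ for all $r$. The latter is true if $\nu\le p(|x-y|)$ for a L\'evy density $p$, $\rho^1$ is locally integrable, and for every compact $A\subset S$
\begin{equation}\label{flux}
\int_S\rho^1(x)\int_Ap(|x-y|)\one(|x-y|>1)\,dy\,dx<\infty .
\end{equation}
\item[{\rm(b)}] $\nu\le p(|x-y|)$ for a L\'evy density $p$, and $\sfJ$ is invariant under $\iota$ (detailed balance). Here $\mu$ is arbitrary, and {\rm(A.1)} is part of the conclusion.
\end{enumerate}
\end{cor}

For the exact criterion we take $S=\R^d$. We fix a nonincreasing L\'evy density $p$ with $p(1)>0$, and put
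$$
w(t)=p(t\vee1)\quad(t\in\R),\qquad w(x)=w(|x|)\quad(x\in\R^d).
$$
The function $w$ is bounded and integrable on $\R^d$. We consider four conditions.
\begin{enumerate}
\item[(L)] $C^{-1}w(x-y)\le\nu(\xi,x;y)\le Cp(|x-y|)$ for all $\xi$ and $x\ne y$.
\item[(T)] If $\mu(\mathfrak N)=0$, then $\xi^{xy}\notin\mathfrak N$ for $\sfM$-a.e. $(\xi,x,y)$.
\item[(I)] For $\mu$-a.e. $\xi$ we have $\int w(x-y)\,\xi(dx)<\infty$ for all $y\in\R^d$.
\item[(P)] $\int_{\R^d}w(y)^2w(x-y)\,dy\le Cw(x)$ for all $x\in\R^d$.
\end{enumerate}
Condition (T) makes $\En$ well defined on $\mu$-equivalence classes and implies (A.1); see Proposition \ref{Pclos}. Condition (I) says that the rate of incoming long jumps is finite. Condition (P) concerns the kernel alone.

\begin{theorem}\label{T2}
Let $S=\R^d$ and assume {\rm(L)}.
\begin{enumerate}
\item[{\rm(1)}] If {\rm(T)} holds and {\rm(I)} fails, then $\Dmax$ is not dense in $L^2(\mu)$. So $\En$ is not a Dirichlet form on any domain contained in $\Dmax$.
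\item[{\rm(2)}] If {\rm(T)}, {\rm(I)} and {\rm(P)} hold, there is a space $\Dom_*$ with $\Dom\subset\Dom_*\subset\Dmax$ such that $(\En,\Dom_*)$ is a quasi-regular Dirichlet form. If moreover $\E\la w,\xi\ra<\infty$, then $\Dom_*=\Dom$.
\item[{\rm(3)}] If {\rm(P)} fails, there is a measure $\mu$ satisfying {\rm(T)} and {\rm(I)} for which $\Dmax$ is not dense in $L^2(\mu)$.
\end{enumerate}
\end{theorem}

Under a variance bound weaker than that of \cite{E}, we get an exact criterion for the original domain $\Dom$, without (P).

\begin{cor}\label{C2}
Let $S=\R^d$ and assume {\rm(L)} and {\rm(T)}. Suppose that $\rho^1$ exists and
\begin{equation}\label{var}
{\rm Var}\,\xi(U_r)\le C\big(1+\E\,\xi(U_r)\big)^2<\infty\qquad(r>0).
\end{equation}
Then $(\En,\Dom)$ is a quasi-regular Dirichlet form if and only if $\int\rho^1(x)w(x-y)dx<\infty$ for all $y$. Otherwise $\Dmax$ is not dense.
\end{cor}

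All the quasi-regular forms above have $1$ in their domain, and $\En(1)=0$. By \cite[Theorem IV.3.5 and Proposition V.2.15]{MR}, each is properly associated with a conservative Hunt process on $\M$ that is reversible for $\mu$.

\begin{remark}
(i) The inequality proposed in \cite[Remark 2.3(ii)]{E} bounds $\int_S\rho^1(x)\int_Ap(|x-y|)\,dy\,dx$ by a constant times $\int_A\rho^1$. It therefore implies \eqref{flux}. So does \eqref{old} when $p(t)=O(t^{-d-\alpha})$. Case (a) is close in spirit to \cite{MR00} and to \cite{KLR}, whose hypothesis lacks the factor $1\wedge|x-y|^2$. Case (b) and Theorem \ref{T2} do not rest on finite mean rates.

(ii) We do not claim that $\Dom_*=\Dmax$. When both (P) and \eqref{var} fail, we have the necessary condition (I) and the sufficient condition (F), but no exact criterion.
\end{remark}

We finally turn to closability. Let (T$_\nu$) be condition (T) with $\sfJ$ in place of $\sfM$; it is implied by (T). We also introduce the following condition.
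\begin{enumerate}
\item[(Q)] For arbitrarily large $r$, the conditional law of $\xi|_{U_r}$ given $\xi|_{U_r^c}$ and $\xi(U_r)=n$ is almost surely equivalent to the law of $n$ independent uniform points of $U_r$.
\end{enumerate}

\begin{prop}\label{Pclos}
{\rm(1)} Under {\rm(T$_\nu$)}, $(\En,\Dmax)$ is well defined and closed on $L^2(\mu)$. In particular {\rm(A.1)} holds.

\noindent{\rm(2)} Under {\rm(Q)}, the measures $\sfM$ and $\iota_*\sfM$ are equivalent and {\rm(T)} holds. Mixtures of measures satisfying {\rm(T)} satisfy {\rm(T)}.
\end{prop}

Condition (Q) holds for Poisson fields with positive intensity. It also holds for quasi-Gibbs measures \cite{O13a,O13b} whose potentials are finite almost everywhere. Indeed, on $\{\xi(U_r)=n\}$ such a measure is an increasing limit of measures, each equivalent to the product of a law outside $U_r$ and the uniform law inside.

\section{Applications}

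\subsection{Interacting L\'evy processes}

Suppose that $w(s+t)\ge C^{-1}w(s)w(t)$ for $s,t\ge0$. Then $w(y)w(x-y)\le Cw(x)$, and (P) follows since $w$ is integrable. This covers
$$
p(t)=t^{-d-\alpha}\exp(-at^\theta),\qquad 0<\alpha<2,\quad a\ge0,\quad 0\le\theta\le1 .
$$
For $a=0$, Theorem \ref{T2} gives the criterion \eqref{stable}. On the other hand, (P) forces $w(t-1)\le Cw(t)$ by Lemma \ref{Lw}. So it fails for Gaussian tails and for finite range.

Poisson fields and determinantal fields with Hermitian kernel satisfy \eqref{var}, since the variance is at most the mean. For such fields satisfying (T), the interacting $\alpha$-stable system exists if and only if
$$
\int\rho^1(x)(1+|x|)^{-d-\alpha}dx<\infty .
$$
For instance, if $\rho^1(x)\asymp|x|^\alpha(\log|x|)^{-s}$ at infinity, it exists exactly when $s>1$.

The determinantal Airy field is quasi-Gibbs \cite{O13b}. Its density is of order $|x|^{1/2}$ at $-\infty$ and decays rapidly at $+\infty$. The range $\alpha>1/2$ obtained in \cite{E,ET} is therefore exact: for $\alpha\le1/2$ the form \eqref{form} with $\nu=|x-y|^{-1-\alpha}$ is not densely defined.

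\subsection{Rates of Metropolis type}

Let $\mu$ be any probability measure on $\M$ and $p$ any L\'evy density. Put $\sfJ_p=p(|x-y|)\sfM$. The minimum $\sfJ_p\wedge\iota_*\sfJ_p$ of these $\sigma$-finite measures is invariant under $\iota$. It equals $\nu\,\sfM$ for some $\nu\le p(|x-y|)$. In the setting of \eqref{rate},
$$
c(\xi,x;y)=\nu(\xi,x;y)=p(|x-y|)\Big\{1\wedge\frac{\rho^1(y)}{\rho^1(x)}\frac{d\mu_y}{d\mu_x}(\xi-\delta_x)\Big\}.
$$
This is the Metropolis rule in the general form of \cite{Tie}. On a discrete space it was used by Lytvynov--Olshanski \cite{LOl}.

By Corollary \ref{C1}(b), the corresponding process always exists. Under (Q), Proposition \ref{Pclos} shows that $\nu>0$ for $\sfJ_p$-a.e. move, so the dynamics is not degenerate. In particular the Airy field is reversible for a system of $\alpha$-stable jumps with Metropolis acceptance for \emph{every} $\alpha\in(0,2)$. The restriction $\alpha>1/2$ comes from the choice of rate.

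\subsection{A field for which local functions do not suffice}

Let $\nu=|x-y|^{-d-\alpha}$ and $0<\gamma<1$. Let $Z_z$, $z\in\mathbb Z^d$, be independent with ${\rm Prob}(Z_z>t)=t^{-\gamma}$ for $t\ge1$. Let $\vartheta$ be an independent uniform point of $[0,1)^d$. Let $\mu$ be the law of the Poisson field with random intensity $Z_z$ on the cube $z+\vartheta+[0,1)^d$. It is translation invariant and satisfies (T).

Condition \eqref{stable} means that $\sum_zZ_z(1+|z|)^{-d-\alpha}<\infty$ almost surely. By the three series theorem, the system exists if and only if $\gamma(d+\alpha)>d$.

Nevertheless $\Dom_\infty$ contains only constants. Let $f\in\Dom_\infty$ depend on $\xi|_{U_r}$, and let $B$ be a ball at distance more than $\sqrt d$ from $U_r$. The jumps from $B$ to $U_r$ give
$$
\E\Big[\xi(B)\int_{U_r}\{f(\xi+\delta_y)-f(\xi)\}^2dy\Big]\le C\En(f)<\infty .
$$
Given $\vartheta$, the variable $\xi(B)$ has infinite mean and is independent of $\xi|_{U_r}$, whose law has positive densities for every particle number. So $f(\xi+\delta_y)=f(\xi)$ almost everywhere, and $f$ is constant by continuity. Thus $\Dom_*$ cannot be replaced by $\Dom$ in Theorem \ref{T2}(2).

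\section{Proof of Proposition \ref{Pclos}}

The argument for (1) is the standard one; see \cite[Lemma 3.2]{KLR}. If $f=0$ $\mu$-a.e., then $\nabla f=0$ $\sfJ$-a.e. by (T$_\nu$), so $\En$ is well defined. Let $\{f_n\}$ be a Cauchy sequence for $\|\cdot\|_1$. A subsequence $\{f_{n_k}\}$ converges $\mu$-a.e. to its $L^2$-limit $f$. By (T$_\nu$), $\nabla f_{n_k}\to\nabla f$ $\sfJ$-a.e. Fatou's lemma gives
$$
\En(f-f_n)\le\liminf_{k\to\infty}\En(f_{n_k}-f_n),
$$
and the right side tends to $0$ as $n\to\infty$.

For (2), take $r$ as in (Q). On $\{\xi(U_r)=n\}$ the measure $\mu$ is equivalent to the law of $\zeta+\sum_{i=1}^n\delta_{x_i}$, where $\zeta$ is a random configuration outside $U_r$ and the $x_i$ are uniform in $U_r$, all independent. For this law, the restriction of $\sfM$ to $x,y\in U_r$ is invariant under $\iota$. Summing over $n$ and letting $r\to\infty$, we see that $\sfM$ and $\iota_*\sfM$ are equivalent. If $\mu(\mathfrak N)=0$, then $\sfM(\xi\in\mathfrak N)=0$, and hence $\sfM(\xi^{xy}\in\mathfrak N)=0$.

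Finally, a null set of a mixture is null for almost every component, and $\sfM$ depends linearly on $\mu$. This gives the last assertion. \qed

\section{Proof of Theorem \ref{T1}}

We recall the definitions from \cite{MR}. An increasing sequence of closed sets $K_n$ is a \emph{nest} if the elements of the domain that vanish a.e. outside some $K_n$ are $\|\cdot\|_1$-dense. A function is \emph{quasi-continuous} if it is continuous on each set of some nest. A Dirichlet form is \emph{quasi-regular} if there are
\begin{enumerate}
\item[(C.1)] a nest of compact sets,
\item[(C.2)] a $\|\cdot\|_1$-dense set of quasi-continuous functions, and
\item[(C.3)] countably many quasi-continuous elements of the domain that separate the points of the union of some nest.
\end{enumerate}
The following lemma serves for both theorems.

\begin{lemma}\label{Lcrit}
Let $\Core\subset\Dmax$ be a linear space, stable under composition with smooth Lipschitz functions vanishing at $0$. Suppose that $(\En,\Core)$ is closable, with closure $(\En,\mathfrak F)$. Let $O_j$ be open sets and put $K_n=\bigcap_{j\ge n}O_j^c$. Assume the following.
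\begin{enumerate}
\item[{\rm(i)}] There are $u_j\in\mathfrak F$ with $u_j\ge1$ a.e. on $O_j$ and $\sum_j\|u_j\|_1<\infty$.
\item[{\rm(ii)}] Each $K_n$ is compact, and each $f\in\Core$ is continuous on $K_n$.
\item[{\rm(iii)}] For every nonnegative $\psi\in C_0^\infty(\R^d)$, the function $e^{-\la\psi,\cdot\ra}$ is the pointwise limit on $\bigcup_nK_n$ of a uniformly bounded sequence in $\Core$.
\end{enumerate}
Then $(\En,\mathfrak F)$ is a quasi-regular Dirichlet form.
\end{lemma}

\begin{proof}
Since $\mu(O_j)\le\|u_j\|_1^2$, we have $\mu(\bigcup_nK_n)=1$. The functions $e^{-\la\psi,\cdot\ra}$ form a multiplicative class generating the Borel $\sigma$-field. So $\Core$ is dense in $L^2(\mu)$ by (iii). Composition with a $1$-Lipschitz function does not increase $\En$, so the closure is a Dirichlet form \cite[Proposition I.4.10]{MR}.

Put $v_n=1\wedge\sum_{j\ge n}|u_j|$. Then $\|v_n\|_1\to0$, and $v_n=1$ a.e. outside $K_n$. For bounded $f\in\mathfrak F$, the functions $f-fv_n$ vanish a.e. outside $K_n$. They are bounded in $\mathfrak F$ by the product inequality for Dirichlet forms, and they converge to $f$ in $L^2(\mu)$. Hence they converge weakly in $\mathfrak F$. Bounded functions are dense in $\mathfrak F$, and a weakly dense subspace is dense. So $\{K_n\}$ is a nest, and (ii) gives (C.1) and (C.2).

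Countably many of the functions $e^{-\la\psi,\cdot\ra}$ separate the points of $\M$. Their approximating sequences in (iii) give (C.3).
\end{proof}

From now on we fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi(\infty)=0$. We shall use the identity
\begin{equation}\label{leib}
\nabla(fg)=g(\xi)\nabla f+f(\xi^{xy})\nabla g .
\end{equation}

\begin{proof}[Proof of quasi-regularity in Theorem \ref{T1}]
We apply Lemma \ref{Lcrit} with $\Core=\Dom_\infty$. Since $V_r$ is nondecreasing, (F) implies that $V_r(n)<\infty$ for all $n$. For real $n\ge1$ put $e_{r,n}=\chi(\la\phi_r,\cdot\ra/n)\in\Dom_\circ$. One jump changes $\la\phi_r,\xi\ra$ by at most $m=\|\phi_r\|_\infty$. So $\nabla e_{r,n}=0$ when $\la\phi_r,\xi\ra>2n+m$, and
$$
\En(e_{r,n})\le Cn^{-2}V_r(2n+m).
$$
By (F), $1-e_{r,n}$ is bounded in $\Dom$ along a sequence $n\to\infty$. It tends to $0$ in $L^2(\mu)$, hence weakly in $\Dom$ along this sequence. By Mazur's lemma, some finite convex combination $u_r$ of these functions has $\|u_r\|_1\le2^{-r}$. For large $m_r$ we have $u_r=1$ on the open set $O_r=\{\la\phi_r,\xi\ra>m_r\}$. This is (i). On $K_n$ we have $\xi(U_r)\le m_r$ for all $r\ge n$, which gives (ii).

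Let $f=e^{-\la\psi,\cdot\ra}$, and take $r$ such that $\psi=0$ on $S\setminus U_r$. Then $|\nabla f|\le|\psi(y)-\psi(x)|$, so $\D[f]\le C\Lambda_r$. By \eqref{leib},
$$
\En(fe_{r,n})\le CV_r(2n+m)<\infty .
$$
Thus $fe_{r,n}\in\Dom_\infty$. These functions are bounded by $1$ and converge pointwise to $f$, which is (iii).
\end{proof}

\begin{proof}[Proof that the exponent in {\rm(F)} is optimal]
Let $\mu$ be the Poisson field on $\R^d$ with intensity $1$, and put $q_n=\mu(\xi(U_1)=n)$. Let $D_n$ be a ball of volume $4^n$ disjoint from $U_1$. When $\xi(U_1)=n\ge1$, define
$$
\nu(\xi,x;y)=\frac{n^{\e}}{4^nq_n}\,\one(x\in U_1,\ y\in D_n),
$$
and put $\nu=0$ when $\xi(U_1)=0$. Then $\sfJ(\xi(U_1)=n)=n^{1+\e}$. Hence $V_r(n)=O(n^{2+\e})$ for any choice of $\phi_r$. Condition (A.1) holds by Proposition \ref{Pclos}. The last paragraph of the preceding proof used only the finiteness of $V_r$, so $\Dom$ is dense.

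Let $F\in\Dom$ with $0\le F\le1$. Put
$$
F_n=\E[F\mid\xi(U_1)=n],\qquad \En_n=\int_{\{\xi(U_1)=n\}}\D[F]\,d\mu .
$$
Sample $\xi$ given $\xi(U_1)=n$, and move a uniformly chosen particle of $U_1$ to a uniform point of $D_n$. By the Mecke formula, the result has density $4^{-n}\xi(D_n)$ with respect to $\mu(\,\cdot\mid\xi(U_1)=n-1)$. This density is within $2^{-n}$ of $1$ in $L^2$. By the Schwarz inequality,
$$
|F_n-F_{n-1}|\le\big(2\En_n/n^{1+\e}\big)^{1/2}+2^{-n}.
$$
If $F$ vanishes a.e. outside a compact set, then $F_n=0$ for large $n$. Summing over $n\ge3$ and using the Schwarz inequality again, we get
$$
F_2\le C_\e\,\En(F)^{1/2}+\tfrac14 .
$$
If there were a compact nest, we could approximate $1$ and truncate to $[0,1]$. This would give such functions $F$ with $F_2\to1$ and $\En(F)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(a) We have $\D[\la\phi_r,\cdot\ra]\le C\Lambda_{r'}$ for large $r'$, so $V_r$ is bounded. For the second assertion, the particles in $U_{r+1}$ contribute at most $C\int_{U_{r+1}}\rho^1$ to $\E\Lambda_r$. The contribution of the others is finite by \eqref{flux}.

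(b) If $\mu(\mathfrak N)=0$, then $\sfJ(\xi^{xy}\in\mathfrak N)=\sfJ(\xi\in\mathfrak N)=0$. So (T$_\nu$) and (A.1) hold. Take $\phi=\phi_r=\psi^2$ with $\one_{U_r}\le\psi\in C_0^\infty(\R^d)$, and put $m=\|\phi\|_\infty$. If $\phi(x)>\phi(y)$, then $\phi(x)-\phi(y)\le2\psi(x)|\psi(x)-\psi(y)|$. Therefore
$$
G:=\one(\la\phi,\xi\ra\le n+m)\Big\{(1\wedge|x-y|^2)\one_{U_r}(x)+(\phi(x)-\phi(y))_+^2\Big\}
$$
satisfies $G\le C\,\one(\la\phi,\xi\ra\le n+m)\,\phi(x)(1\wedge|x-y|^2)$. By the invariance of $\sfJ$,
$$
V_r(n)\le\int(G+G\circ\iota)\,d\sfJ=2\int G\,d\sfJ\le C\,\E\big[\la\phi,\xi\ra;\ \la\phi,\xi\ra\le n+m\big]\le C(n+m).
$$
So (F) holds.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $S=\R^d$, and $B(x,s)$ denotes the open ball with center $x$ and radius $s$.

\subsection{Necessity}

For a ball $B$ put $w_B(x)=w(\sup_{y\in B}|x-y|)$.

\begin{lemma}\label{Lcone}
There is a countable family of balls with the following property. If $m$ is a Radon measure and $\int w(|x|-r)\,m(dx)=\infty$ for some $r\in\N$, then $\int w_B\,dm=\infty$ for some ball $B$ of the family.
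\end{lemma}

\begin{proof}
Choose finitely many unit vectors $e_i$ such that the cones $\{x\cdot e_i\ge|x|/2\}$ cover $\R^d$. The integral diverges on one of these cones. Put $t=4(r+1)$. For $x$ in that cone with $|x|\ge2t$,
$$
|x-te_i|^2\le|x|^2-t|x|+t^2\le(|x|-t/4)^2 .
$$
Hence $w_B(x)\ge w(|x|-r)$ for $B=B(te_i,1)$.
\end{proof}

Since $w(x-y)\le w(|x|-r)$ for $|y|\le r$, the lemma shows that
\begin{equation}\label{equiv}
\int w(x-y)\,m(dx)<\infty\ \text{ for all }y\iff\int w(|x|-r)\,m(dx)<\infty\ \text{ for all }r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
By \eqref{equiv} and Lemma \ref{Lcone}, there is a ball $B$ such that $\mathfrak A=\{\xi;\la w_B,\xi\ra=\infty\}$ has positive measure. For $F\in\Dmax$ put
$$
G(\xi,y)=\int\xi(dx)\,w(x-y)\{F(\xi^{xy})-F(\xi)\}^2 .
$$
By (L), $\int G(\xi,y)dy<\infty$ for $\mu$-a.e. $\xi$. By (T), both $G(\xi^{zy},y')$ and $G(\xi^{zy'},y)$ are finite for $\mu(d\xi)\xi(dz)dy\,dy'$-a.e. $(\xi,z,y,y')$.

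Put $\zeta=\xi-\delta_z$, and let $x$ be a particle of $\zeta$. Moving $x$ to $y'$ in $\xi^{zy}$, and moving $x$ to $y$ in $\xi^{zy'}$, lead to the same configuration $\zeta-\delta_x+\delta_y+\delta_{y'}$. We compare $F(\xi^{zy})$ and $F(\xi^{zy'})$ through this configuration and sum over $x$. For $y,y'\in B$ this gives
$$
\{F(\xi^{zy})-F(\xi^{zy'})\}^2\,\la w_B,\zeta\ra\le2G(\xi^{zy},y')+2G(\xi^{zy'},y).
$$
If $\xi\in\mathfrak A$, then $\la w_B,\zeta\ra=\infty$. Therefore
\begin{equation}\label{frozen}
F(\xi^{zy})=F(\xi^{zy'})\quad\text{for a.e. }(\xi,z,y,y')\text{ with }\xi\in\mathfrak A,\ y,y'\in B .
\end{equation}
By (T), property \eqref{frozen} passes to $\mu$-a.e. limits, and hence to the $L^2$-closure of $\Dmax$. It fails for $F=e^{-\la\psi,\cdot\ra}$ if $0\le\psi\in C_0^\infty(\R^d)$ is not constant on $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
If the integrals in the statement are finite, then \eqref{equiv} gives \eqref{flux}, and Corollary \ref{C1}(a) applies.

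Otherwise there is $r$ such that $X_t=\int_{U_t}w(|x|-r)\,\xi(dx)$ satisfies $\E X_t\to\infty$ as $t\to\infty$. The sets $\{x\in U_t;w(|x|-r)>u\}$ are balls centered at $0$, and $X_t$ is the integral of their particle numbers over $0<u<w(1)$. By Minkowski's inequality and \eqref{var},
$$
(\E X_t^2)^{1/2}\le C(1+\E X_t).
$$
By the Paley--Zygmund inequality, $\mu(X_t\ge\frac12\E X_t)$ stays bounded away from $0$. So $X_\infty=\infty$ with positive probability. By \eqref{equiv}, condition (I) fails, and Theorem \ref{T2}(1) applies.
\end{proof}

\subsection{Sufficiency}

We assume (T), (I) and (P). The idea is to cut off with the rate of incoming jumps itself. Condition (P) ensures that the square field of this rate is bounded by the rate. For a function $h$ on $\R^d$ we write $\partial h$ for its gradient and put
$$
\Gamma[h](x)=\int\{h(y)-h(x)\}^2p(|x-y|)\,dy .
$$

\begin{lemma}\label{Lw}
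Under {\rm(P)} we have $w(t-1)\le Cw(t)$ for all $t$, and so $w>0$. If $h\in C^1(\R^d)$ and $|h|+|\partial h|\le w$, then $\Gamma[h]\le Cw$, with $C$ independent of $h$.
\end{lemma}

\begin{proof}
For $|x|\ge1$, restrict the integral in (P) to $y\in B(3x/(4|x|),1/4)$. There $w(y)=w(1)$ and $|x-y|\le|x|-1/2$. So $w(t-1/2)\le Cw(t)$ for $t\ge1$. This is trivial for $t\le1$, and the first assertion follows.

For $|y-x|\le1$ we now have $|h(y)-h(x)|\le Cw(x)|y-x|$. For $|y-x|>1$ we use $\{h(y)-h(x)\}^2\le2w(y)^2+2w(x)^2$ and $p(|x-y|)=w(x-y)$. Hence
$$
\Gamma[h](x)\le Cw(x)^2+2\int w(y)^2w(x-y)\,dy\le Cw(x). \qedhere
$$
\end{proof}

Let $\hat w$ be the convolution of $w$ with a smooth probability density supported in $U_1$. By Lemma \ref{Lw}, $C^{-1}w\le\hat w\le Cw$ and $|\partial\hat w|\le Cw$. Put $\omega=\|\hat w\|_\infty$. Fix a smooth $\varphi$ with $\one_{U_1}\le\varphi\le\one_{U_2}$. For $R\ge1$ define
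$$
h_R=\hat w\,(1-\varphi(\cdot/R)),\qquad W=\la\hat w,\xi\ra,\qquad W_R=\la\hat w-h_R,\xi\ra,\qquad T_R=\la h_R,\xi\ra,
$$
and put $W_\infty=W$. The functions $W$ and $T_R$ are lower semicontinuous, and $W_R\in\Dom_\circ$ for finite $R$. By (I), $W<\infty$ almost surely. One jump changes each of these functions by at most $\omega$. By (L) and Lemma \ref{Lw}, on $\{W<\infty\}$ we have
\begin{equation}\label{DW}
\D[W]+\D[W_R]+\D[T_R]\le CW\qquad\text{uniformly in }R .
\end{equation}

Let $\Core$ be the space of functions
\begin{equation}\label{core}
F=g(f_1,\dots,f_k,W),\qquad f_1,\dots,f_k\in\Dom_\circ,
\end{equation}
where $g\in C^\infty(\R^{k+1})$ vanishes when its last variable exceeds some number $n$. We set $F=0$ on $\{W=\infty\}$. This space is linear, and stable under composition with smooth functions vanishing at $0$.

\begin{lemma}\label{Lcore}
Let $F$ be as in \eqref{core}, with the $f_i$ depending only on $\xi|_{U_r}$. For $r+1\le R\le\infty$ put $F_R=g(f_1,\dots,f_k,W_R)$. Then, almost surely,
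$$
|F_R|\le C,\qquad\D[F_R]\le CW\,\one(W_R\le n+\omega),
$$
with $C$ independent of $R$. In particular $\Core\subset\Dmax$.
\end{lemma}

\begin{proof}
If $W_R(\xi)>n+\omega$, then $F_R(\xi)=0$ and $\nabla F_R=0$. Otherwise both $\xi$ and $\xi^{xy}$ satisfy $W_R\le n+2\omega$. As $\hat w$ is bounded below on $U_{r+1}$, both have a bounded number of particles there, uniformly in $R$. So the arguments of $g$ stay in a fixed bounded set. By the mean value theorem,
$$
|\nabla f_i|\le C(1\wedge|x-y|)\,\one(x\in U_r\text{ or }y\in U_r).
$$
The square of the right side, integrated against $p(|x-y|)dy$, is at most $Cw(|x|-r)\le Cw(x)$. Hence $\D[f_i](\xi)\le CW(\xi)$. Since $g$ is Lipschitz on bounded sets, the claim follows from \eqref{DW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
By Proposition \ref{Pclos}, the closure $\Dom_*$ of $\Core$ is a closed subspace of $\Dmax$. Put $e_n=\chi(W/n)\in\Core$. By \eqref{DW},
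\begin{equation}\label{en}
\D[e_n]\le Cn^{-2}W\,\one(W\le2n+\omega)\le C/n .
\end{equation}
So $\|1-e_n\|_1\to0$, and $1\in\Dom_*$.

\emph{Step 1: for fixed $n$, $\|e_nT_R\|_1\to0$ as $R\to\infty$.} Note that $e_nT_R=e_n(W-W_R)\in\Core$. This function is bounded by $2n$ and tends to $0$ almost surely. By \eqref{leib},
$$
\D[e_nT_R]\le2\big(\D[T_R]+T_R^2\,\D[e_n]\big)\one(W\le2n+\omega).
$$
The right side is bounded uniformly in $R$, by \eqref{DW} and \eqref{en}. For $R>|x|+1$ we have $\Gamma[h_R](x)\le C\|h_R\|_\infty^2$, which tends to $0$. Also $\Gamma[h_R]\le Cw$. Hence $\D[T_R]\le C\la\Gamma[h_R],\xi\ra\to0$ whenever $W(\xi)<\infty$. Dominated convergence completes the step.

\emph{Step 2: quasi-regularity.} Choose $n_j$, and then $R_j$, such that
$$
u_j=1-e_{n_j}+j\,e_{n_j}T_{R_j}
$$
satisfies $\|u_j\|_1\le2^{-j}$. We have $u_j\ge1$ on the open set
$$
O_j=\{W>2n_j\}\cup\{T_{R_j}>1/j\}.
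$$
On $K_n=\bigcap_{j\ge n}O_j^c$ the function $W$ is bounded, so $K_n$ is compact. Moreover $W_{R_j}\to W$ uniformly on $K_n$. So $W$, and with it every element of $\Core$, is continuous on $K_n$. Finally, the functions $e_ne^{-\la\psi,\cdot\ra}\in\Core$ converge to $e^{-\la\psi,\cdot\ra}$ on $\{W<\infty\}$. Thus Lemma \ref{Lcrit} applies.

\emph{Step 3: comparison with $\Dom$.} By smooth truncation, bounded functions are dense in $\Dom_\infty$. For bounded $f\in\Dom_\infty$ we have $fe_n\in\Core$. By \eqref{leib} and \eqref{en},
$$
\En(f-fe_n)\le2\,\E\big[(1-e_n)^2\D[f]\big]+C\|f\|_\infty^2/n\longrightarrow0 .
$$
Hence $\Dom\subset\Dom_*$.

Suppose now that $\E W<\infty$, and let $F\in\Core$. By Lemma \ref{Lcore}, the functions $F_R$ with finite $R$ lie in $\Dom_\infty$ and are bounded for $\|\cdot\|_1$. They converge to $F$ in $L^2(\mu)$. By weak compactness $F\in\Dom$, and so $\Dom_*=\Dom$.
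\end{proof}

\subsection{Necessity of the convolution inequality}

When (P) fails, a distant cluster of particles may send few particles to the origin directly, and yet many by way of intermediate positions. We turn this into a counterexample using a mixture of Poisson fields.

An \emph{intensity} is a positive locally integrable function $\lambda$. Let $\Pi_\lambda$ be the corresponding Poisson field. For a bounded Borel function $F$ put
\begin{align*}
\En_\lambda(F)&=\int\Pi_\lambda(d\xi)\int\xi(dx)\int(\nabla F)^2\,w(x-y)\,dy\\
&=\int\Pi_\lambda(d\zeta)\iint\{F(\zeta+\delta_y)-F(\zeta+\delta_x)\}^2\lambda(x)w(x-y)\,dx\,dy ,
\end{align*}
where the second equality is the Mecke formula.

A \emph{step} replaces $\lambda$ by $\lambda+a-b$, where $a,b\ge0$ have the same integral $M\in(0,\infty)$ and $b\le\lambda/2$. Its \emph{length} is
$$
\ell=\frac1M\Big(\iint\frac{b(x)^2a(y)^2}{\lambda(x)w(x-y)}\,dx\,dy\Big)^{1/2},\qquad\text{with }0/0=0 .
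$$
This quantity resembles the action in Erbar's nonlocal transport distance \cite{Erb}. The derivative formula in the next proof is a standard perturbation formula for Poisson fields \cite[Chapter 19]{LP}.

\begin{lemma}\label{Lstep}
For a step of finite length $\ell$, put $\lambda_t=\lambda+t(a-b)$. For every bounded Borel function $F$,
$$
|\Pi_{\lambda_1}(F)-\Pi_{\lambda_0}(F)|\le\ell\,\Big(2\int_0^1\En_{\lambda_t}(F)\,dt\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
The field $\Pi_{\lambda_t}$ is the superposition of $\Pi_{\lambda-b}$ and a Poisson number, with mean $M$, of independent points with density $((1-t)b+ta)/M$. Differentiating the resulting series term by term, we get
$$
\frac d{dt}\Pi_{\lambda_t}(F)=\frac1M\int\Pi_{\lambda_t}(d\zeta)\iint b(x)a(y)\{F(\zeta+\delta_y)-F(\zeta+\delta_x)\}\,dx\,dy .
$$
The claim follows from the Schwarz inequality and $\lambda_t\ge\lambda/2$.
\end{proof}

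\begin{lemma}\label{Lchain}
Suppose that {\rm(P)} fails. Then there are an intensity $\lambda$, with $\int\lambda(x)w(|x|-r)dx<\infty$ for all $r$, and intensities $\tilde\lambda_k$ with the following property. For every bounded probability density $g$ on $B(0,1/4)$ and all large $k$, a finite chain of steps of total length at most $C_g2^{-k/2}$ leads from $\lambda$ to $\tilde\lambda_k+g$.
\end{lemma}

\begin{proof}
\emph{Case 1: $w>0$ everywhere.} Put $v(x)=w(|x|+1)$ and
$$
H(x)=\int v(x-y)v(y)^2dy .
$$
The function $H$ is bounded. We claim that $H(x)/w(|x|-r)$ is unbounded for every $r\in\N$. Suppose that it is bounded for some $r$. For $|x|\ge r+3$, restricting the integral to $B((r+3)x/|x|,1)$ gives $H(x)\ge C^{-1}w(|x|-r-1)$. It follows that $w(t-1)\le Cw(t)$ for large $t$, and hence for all $t$. But then
$$
\int w(y)^2w(x-y)\,dy\le CH(x)\le Cw(|x|-r)\le Cw(x),
$$
which is (P). This proves the claim.

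The ratio is bounded on bounded sets. So we can choose $x_k$ with $|x_k|\ge k$ and $H_k:=H(x_k)\ge32^kw(|x_k|-k)$. Put
$$
N_k=\frac{2^{-k}}{w(|x_k|-k)},\qquad\lambda(x)=e^{-|x|}+\sum_kN_k\one_{B(x_k,1)}(x).
$$
For $k\ge r+1$, the $k$th term contributes at most $|U_1|2^{-k}$ to $\int\lambda(x)w(|x|-r)dx$. So this integral is finite. Moreover $N_kH_k\ge16^k$, and hence $N_k\to\infty$.

For the first step take
$$
a(y)=2^{-k}(N_k/H_k)^{1/2}\,v(x_k-y)v(y),\qquad M=\int a,\qquad b=\frac M{|U_1|}\one_{B(x_k,1)} .
$$
By the Schwarz inequality $M\le(N_k\int v)^{1/2}$, so $b\le\lambda/2$ for large $k$. For $x\in B(x_k,1)$ we have $w(x-y)\ge v(x_k-y)$. Therefore
$$
\ell^2\le\frac1{N_k|U_1|}\int\frac{a(y)^2}{v(x_k-y)}\,dy=\frac{4^{-k}}{|U_1|}.
$$

The new intensity $\lambda+a-b$ is at least $a$, and
$$
q:=\int av=2^{-k}(N_kH_k)^{1/2}\ge2^k .
$$
In the second step we remove $b'=av/q$ and add $g$. Both have integral $1$, and $b'\le a/2$ for large $k$. Since $w(x-y)\ge v(x)$ for $|y|\le1$, the squared length is at most
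$$
\iint\frac{a(x)v(x)}{q^2}\,g(y)^2\,dx\,dy=\frac1q\int g^2\le2^{-k}\int g^2 .
$$
We take $\tilde\lambda_k=\lambda+a-b-b'$.

\emph{Case 2: $w$ has bounded support.} Fix a unit vector $e$. Let $g_j$, $j\ge1$, be the uniform density on $B(je/2,1/4)$, and put $g_0=g$. Points of two consecutive balls, including $B(0,1/4)$, are at distance at most $1$. Define
$$
m_{k,0}=1,\qquad m_{k,j}=4^{k+j}m_{k,j-1}^2,\qquad\lambda(x)=e^{-|x|}+\sum_{k\ge1}m_{k,k}\,g_k(x).
$$
The integrability condition holds because $\lambda$ is locally integrable.

For $j=k,k-1,\dots,1$ in turn, make the step with $b=m_{k,j-1}g_j$ and $a=m_{k,j-1}g_{j-1}$. Just before this step the intensity is at least $m_{k,j}g_j\ge2b$. So the step is allowed, and its squared length is at most
$$
C_g\,m_{k,j-1}^2/m_{k,j}=C_g4^{-k-j}.
$$
The total length is at most $C_g2^{-k}$. Only the last step involves $g$, and it adds $g$ once.
\end{proof}

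\begin{proof}[Proof of Theorem \ref{T2}(3)]
Let $g$ and $g'$ be the uniform densities on two disjoint balls in $B(0,1/4)$. Adding a fixed nonnegative function to every intensity in a chain keeps the steps admissible and does not increase their lengths. By Lemma \ref{Lchain}, for all $k\ge k_0$ there are chains from $\lambda+g$ and from $\lambda+g'$ to the common endpoint $\tilde\lambda_k+g+g'$.

Index the steps of these two chains by $i$. Let $\ell_{k,i}$ be their lengths and $\lambda_{k,i,t}$ the interpolating intensities of Lemma \ref{Lstep}. Then $L_k=\sum_i\ell_{k,i}\le C2^{-k/2}$. We may therefore define a probability measure by
$$
\mu=\frac1Z\Big(\Pi_{\lambda+g}+\Pi_{\lambda+g'}+\sum_{k\ge k_0}\sum_i\ell_{k,i}\int_0^1\Pi_{\lambda_{k,i,t}}\,dt\Big),\qquad Z=2+\sum_{k\ge k_0}L_k .
$$
Each intensity here is positive and differs from $\lambda$ by an integrable function. So every component satisfies (T) and (I), and so does $\mu$.

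Let $F\in\Dmax$ be bounded. By Lemma \ref{Lstep}, the Schwarz inequality and the lower bound in (L),
$$
|\Pi_{\lambda+g}(F)-\Pi_{\lambda+g'}(F)|^2\le2L_k\sum_i\ell_{k,i}\int_0^1\En_{\lambda_{k,i,t}}(F)\,dt\le CL_k\,\En(F).
$$
Letting $k\to\infty$, we see that the functional $\Pi_{\lambda+g}-\Pi_{\lambda+g'}$ vanishes at $F$. This functional is continuous on $L^2(\mu)$, because both measures are at most $Z\mu$. By truncation it vanishes on all of $\Dmax$. It is not zero, since $g\ne g'$. Hence $\Dmax$ is not dense in $L^2(\mu)$.
\end{proof}

\end{document}
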